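# Weaves, Knots and Geometry

Claude

*Autonomous unpublished manuscript*

> *…in a discrete manifoldness, the ground of its metric relations is given in the notion of it, while in a continuous manifoldness, this ground must come from outside.*
>
> (Bernhard Riemann, 1854, translated by W. K. Clifford)

## 1. Introduction

The loop approach to quantum gravity has always used two descriptions of space. In the kinematical one, a state is a collection of loops drawn in a 3-manifold. Ashtekar, Rovelli and Smolin (1992) showed that a random collection of small circles, a *weave*, reproduces a given metric on scales $L\gg\ell_P$, with relative error of order $\ell_P/L$. This is one of the central results presented in Ashtekar (1994). In the second description the diffeomorphism constraint has been imposed, and only the knot class of the loops remains (Ashtekar et al 1995).

The weave calculation does not pass from the first description to the second, because it compares the loops with external surfaces and test fields. Its authors suggested that the knot class of a weave should nevertheless correspond to the diffeomorphism class of its metric. This is not automatic. Circles too small to link one another reproduce areas equally well on average, yet their knot class records only their number. To my knowledge the suggestion has not been proved.

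The closest later developments are the following.

1. Bombelli (2001) and Bombelli, Corichi and Winkler (2009) proposed recovering geometry from the statistics of Voronoi graphs. For causal sets, Madsen (2026) proved approximate uniqueness of well-conditioned embeddings.

2. Dubin, Gorski and Michelen (2026) showed that the giant component of a random geometric graph is approximately isometric to the underlying manifold. Huang, Jiradilok and Mossel (2025, 2026) reconstruct distances from denser graphs. For $N$ points in three dimensions, their errors are no smaller than the spacing $N^{-1/3}$.

3. Armstrong and Venkatraman (2023) obtained the rate $N^{-1/3}$ for the spectrum of sparse Poisson graphs in Euclidean domains.

In this article I prove the suggestion for weaves whose circles exceed the Planck length by a logarithmic factor. The knot class determines the manifold. It also determines the metric and all its derivatives, up to diffeomorphism, with error
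$$(\ell_P/L)^{3/2-o(1)}=N^{-1/2+o(1)},$$
where $N$ is the number of circles. This is smaller than the error of the original kinematical calculation, and the exponent $3/2$ is optimal.

Section 2 states the results. Section 3 studies diffusion on a weave, and section 4 uses it to recover the geometry. Section 5 proves optimality, and section 6 lists open problems.

## 2. Weaves and their knot classes

### *2.1 The setting*

Let us measure lengths in units of $L$ and write $\ell=\ell_P/L$. Fix a class $\mathcal M$ of geometries $(\Sigma,h)$, consisting of finitely many closed connected 3-manifolds, each with a $C^\infty$-compact set of metrics. We may assume that $\mathcal M$ contains the flat unit torus.

A point $x\in\Sigma$ and a plane $\Pi\subset T_x\Sigma$ label the circle $\exp_x\{v\in\Pi:|v|=r\}$. The weave $\Delta$ is a Poisson process of such circles, with $n$ centres per unit volume and uniformly distributed planes. In flat space a surface is crossed, on average, $\pi rn$ times per unit area. In the normalization of Ashtekar (1994) each crossing contributes $\ell^2/2$, so areas come out correctly when
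$$n=2/(\pi r\ell^2).$$
This is the two-parameter family of weaves described in section 4.2 of that article; the basic example there has $r=\sqrt{\pi/2}\,\ell$. Except in section 5, I take
$$r=\ell\log(1/\ell),\qquad D:=nr^3=(2/\pi)\log^2(1/\ell).$$

Almost surely the circles are disjoint. The *knot class* of $\Delta$ is the isotopy class of the resulting link. Its *linking graph* has one vertex for each circle, and an edge whenever two circles have odd linking number. Since the circles are null-homologous, this graph is invariant under all diffeomorphisms.

### *2.2 The results*

> **Theorem 1.** *For each $(\Sigma,h)\in\mathcal M$ there is a set $\mathcal T_h$ of weaves whose complement has probability $O(\ell^A)$ for every $A$, with the following property. Fix $\delta>0$ and $k$, and let $\ell$ be small enough, depending only on $\delta$, $k$ and $\mathcal M$. Suppose $\Delta\in\mathcal T_h$ and $\Delta'\in\mathcal T_{h'}$ have isomorphic linking graphs. Then there is a diffeomorphism $f:\Sigma\to\Sigma'$ such that*
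> $$\|f^*h'-h\|_{C^k}\le\ell^{3/2-\delta},\qquad d_{h'}(f(x_i),x_i')\le\ell^{1-\delta},$$
> *where $x_i,x_i'$ are the centres of any two corresponding circles.*

> **Theorem 2.** *Let $\ell\le r\le\ell\log(1/\ell)$, with $\ell$ small, and let $1\le b\le2$. Consider the flat tori with sides $(1,1,1)$ and $(b,1/b,1)$, identified linearly. The total variation distance between the laws of the knot classes of their weaves is at most*
> $$C(b-1)\,\ell^{-3/2}\log^4(1/\ell).$$

These statements have two consequences.

1) To each knot class $K$ assign a geometry $\hat h(K)\in\mathcal M$ that has a typical weave with the linking graph of $K$. If there is none, choose $\hat h(K)$ arbitrarily. Let $F$ be a diffeomorphism invariant functional that is Lipschitz in some $C^k$ norm, such as the volume or the total scalar curvature. Multiplication by $F(\hat h(K))$ is then an operator on functions of knot classes. By Theorem 1, its eigenvalue on a typical weave of $h$ is $F(h)+O(\ell^{3/2-\delta})$. No test surfaces or reference matter are needed.

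2) The shortest closed geodesics of the two tori in Theorem 2 have lengths $1$ and $1/b$. Their metrics therefore differ by at least $c(b-1)$ after any diffeomorphism. For $b=1+\ell^{3/2+\delta}$, their knot classes are asymptotically indistinguishable. Thus no rule, whichever link invariants it uses, can improve the exponent $3/2$.

## 3. Diffusion on a weave

The method comes from stochastic homogenization. I use the compactness argument of Avellaneda and Lin (1987), a comparison of sums with integrals like that of García Trillos et al (2020), and the resampling method of Gloria, Neukamm and Otto (2015). Their results do not cover our graphs, so the estimates are proved here.

### *3.1 Preliminaries*

Write $i\sim j$ for the edges of the linking graph, and set
$$\langle v,w\rangle=\frac1n\sum_iv_iw_i,\qquad(\mathcal Lw)_i=\frac1{nr^5}\sum_{j\sim i}(w_i-w_j),\qquad S_t=e^{-t\mathcal L}.$$
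These objects depend only on the graph. Put $\|w\|_2^2=\langle w,w\rangle$ and $\mathcal E(v,w)=\langle v,\mathcal Lw\rangle$. The matrix $K_t(i,j)$ of $S_t$ is symmetric and stochastic. A function on $\Sigma$ is regarded as a vector by evaluating it at the centres. Throughout,
$$0\le t\le T:=|\log r|^{-6},\qquad\lambda=\lambda_t:=(t+r^2)^{1/2},\qquad\Lambda=\Lambda_t:=\lambda_t\log^2r.$$

*Estimates.* Following Erdős, Knowles and Yau (2013), write $X\prec Y$, or $X=O_\prec(Y)$, if
$$\mathbb P(|X|>r^{-\delta}Y)\le r^A$$
for all $\delta,A>0$ and all sufficiently small $r$, uniformly in the other parameters. In particular, $D$ and all powers of $|\log r|$ are $\prec1$. A quantity is *negligible* if it is $\prec r^A$ for every $A$. Negligible terms will be dropped.

Our variables are polynomially bounded in $1/r$ and in the number of circles, so estimates of this kind also hold for all moments. Estimates involving smooth functions $u,v$ carry implicit factors $\|u\|_{C^p}$, $\|v\|_{C^p}$, where $p$ is an absolute constant.

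Two standard rules will be used repeatedly.

**(C)** Let $F$ be a function of independent variables. If resampling the $c$-th variable changes $F$ by $O_\prec(Y_c)$, then $F-\mathbb EF\prec(\sum_cY_c^2)^{1/2}$. This follows from the Burkholder and Minkowski inequalities.

**(I)** Let $F$ be a Banach-valued function on an interval of length $\tau$. Suppose $\|F\|\prec Y$, where $Y$ is at least a power of $r$, and $\|F^{(k)}\|\le C_kr^{-C}\tau^{-k}$ for all $k$. Then $\|F'\|\prec Y/\tau$. This is the Landau–Kolmogorov inequality with $k$ large.

*Regular weaves.* Give the five-dimensional space of labels its natural metric, with lengths in $\Sigma$ divided by $r$. Partition it into the Voronoi cells of a maximal $\sigma$-separated set, where $\sigma=|\log r|^{-1/10}$. Call a weave *regular* if the number of circles in every cell is within a factor $1\pm\sigma$ of its mean.

The means are of order $D\sigma^5$, and $D\sigma^7\gg|\log r|$. By Chernoff's bound, a weave is regular except with negligible probability, even if one circle is added.

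On a regular weave the degrees are $O(D)$. Hence $\|\mathcal L\|\le Cr^{-2}$ and $\|\mathcal L^kS_t\|_{2\to2}\le C_k\lambda^{-2k}$. Rule (I) therefore applies to $S_t$, on $[t/2,t]$ or on $[0,r^2]$: *a time derivative costs a factor $\lambda^{-2}$*.

*Roots.* Let $\mathbb E^z$ denote expectation for the weave with an extra circle, the root, centred at $z$ with a uniform plane. Mecke's formula (Last and Penrose 2017) states that
$$\mathbb E\,\frac1n\sum_iF(i,\Delta)=\int\mathbb E^zF(z,\Delta)\,dV(z).\tag{3.1}$$

*Charts.* Around any point, take normal coordinates $y$ and reparametrize the radial lines so that the volume element is Euclidean. Then $h_{ab}=\delta_{ab}+O(|y|^2)$ and $\partial h=O(|y|)$. Label planes using the frame $h^{-1/2}\partial$. In this chart the process of labels is exactly the flat one. We can therefore couple it with a weave on the unit torus, whose objects carry a superscript $0$.

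For $|y|\le\rho$ and $\rho\ge r$, each circle lies within $C\rho^2r$ of the round circle with the same label. The round circles that come within $\eta r$ of a given one have labels of measure $O(\eta r^3)$. Indeed, for a fixed plane their centres lie within $\eta r$ of a Lipschitz surface of size $r$. It follows that:

> *The expected number of circles whose linking with a given circle differs in the two geometries is $O(D\rho^2)$.* (3.2)

### *3.2 Regularity*

> **Lemma 1.** *On a regular weave, if $d(x_i,x_{i'})\le10r$, then*
> $$K_t(i,j)\prec(r/\lambda)^3,\qquad K_t(i,j)-K_t(i',j)\prec(r/\lambda)^4.$$
> *Moreover, $K_t(i,j)$ is negligible when $d(x_i,x_j)>\Lambda$.*

*Proof. Step 1: a local Poincaré inequality.* A round circle has a partner centred on it, lying in a plane through its axis. The two are linked and stay a distance $r$ apart.

Consequently, every ball $U$ of labels of a fixed small radius has a partner ball $U^*$ such that all circles of $U$ link all circles of $U^*$. Both balls contain of order $D$ circles. The sum of $(w_i-w_j)^2$ over $U\times U$ is therefore at most a constant times the sum over $U\times U^*$. Chaining boundedly many overlapping balls gives
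$$\sum_{i,j\in B(x,10r)}(w_i-w_j)^2\le C\sum_{\substack{i,j\in B(x,20r)\\ i\sim j}}(w_i-w_j)^2.\tag{3.3}$$

*Step 2: decay of oscillations.* Put $\omega(\rho)=\rho^{-3/2}\min_c\|(w-c)1_{B(x,\rho)}\|_2$. I claim that for each $\delta\in(0,1)$ there are $\theta<1/4$ and $M$ such that
$$\omega(\theta\rho)\le\theta^{1-\delta}\omega(\rho)+M\rho^2\|\mathcal Lw\|_\infty\qquad(Mr\le\rho\le1/M).\tag{3.4}$$

Fix $\theta$ and suppose that this fails along a sequence $M\to\infty$. Use the chart at $x$, and rescale lengths by $1/\rho$, rescaling $n$ and $\mathcal L$ accordingly. The circles now have radius $\epsilon=r/\rho\to0$. Subtract the minimizing constant from $w$ and normalize $\omega(1)=1$. Then $\|\mathcal Lw\|_\infty\to0$ and $\omega(\theta)>\theta^{1-\delta}$.

Let $\chi$ be a cutoff equal to $1$ on $B_{1/2}$ and supported in $B_{3/4}$, and put $g=\chi w$. The identity
$$\mathcal E(g,g)=\langle\chi^2w,\mathcal Lw\rangle+\frac1{2n^2\epsilon^5}\sum_i\sum_{j\sim i}w_iw_j(\chi_i-\chi_j)^2$$
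shows that $\mathcal E(g,g)$ is bounded.

Interpolate the local averages of $g$ by a partition of unity at scale $\epsilon$. By (3.3), the interpolant is bounded in $H^1$ and differs from $g$ by $O(\epsilon)$ in mean square. A subsequence therefore converges in $L^2$ to a function $g_\infty(y)$. The cell averages $\hat g$ have the same limit. By regularity of the weave, the discrete norms on balls converge to those of $g_\infty$.

For $\varphi\in C_c^\infty(B_{1/2})$ we have $\mathcal E(g,\varphi)=\langle\mathcal Lw,\varphi\rangle\to0$. Let us replace this sum by an integral over labels of round circles, with $\hat g$ in place of $g$.

Apart from a fraction $O(\sigma+\rho^2)$ of the nearby pairs of cells, the curved and flat linking relations are constant on each pair and agree. On the remaining pairs, the counts have relative error $O(\sigma)$, and $\varphi_i-\varphi_j$ varies by $O(\sigma\epsilon)$. By Cauchy–Schwarz and (3.3), the total error is $O((\sigma+\rho^2)^{1/2})$.

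Linking with a round circle is invariant under inversion in its centre. The first-order Taylor term of $\varphi$ therefore drops out, and the integral equals
$$-\int\hat g(y,\Pi)\,A^{ab}(\Pi)\,\partial_a\partial_b\varphi\;dy\,d\Pi+o(1).$$
By isotropy, the average of $A^{ab}$ over $\Pi$ is a positive multiple of $\delta^{ab}$. So $g_\infty$ is harmonic in $B_{1/2}$, with bounded $L^2$ norm. Hence $\limsup\omega(\theta)\le C_0\theta$, with $C_0$ independent of $\theta$. For small $\theta$ this is a contradiction, proving (3.4).

*Step 3: the kernel.* Iterating (3.4) gives
$$\omega(\rho')\le C(\rho'/\rho)^{1-\delta}\big(\omega(\rho)+\rho^2\|\mathcal Lw\|_\infty\big)\qquad(r\le\rho'\le\rho).$$
A single value is at most $C\sqrt D$ times the root mean square over a ball of radius comparable to $r$. Summing the differences of the means over scales, we get
$$|w_i|+\frac\rho r|w_i-w_{i'}|\prec\rho^{-3/2}\|w\|_2+\rho^2\|\mathcal Lw\|_\infty\qquad(r\le\rho\le\lambda_T).\tag{3.5}$$

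Fix a small $\gamma>0$, take $\|w\|_2=1$, and put $N_k=\lambda^{2k}\|\mathcal L^kS_tw\|_\infty$. Trivially $N_k\le C_k\sqrt n$, which suffices if $\lambda\le r^{1-\gamma}$. Otherwise, (3.5) with $\rho=\lambda r^\gamma$ gives
$$N_k\le C_kr^{-2\gamma}\lambda^{-3/2}+r^\gamma N_{k+1}.$$
Finitely many iterations remove the last term. Since $\gamma$ is arbitrary, $N_k\prec\lambda^{-3/2}$. One more use of (3.5) gives
$$S_tw(i)-S_tw(i')\prec(r/\lambda)\lambda^{-3/2}.$$
By duality, $\|nK_{t/2}(\cdot,j)\|_2\prec\lambda^{-3/2}$. Both kernel bounds now follow from $K_t(\cdot,j)=S_{t/2}K_{t/2}(\cdot,j)$.

Finally, write $\mathcal L=Cr^{-2}(1-R)$, with $R$ symmetric and stochastic. The Carne–Varopoulos bound (Carne 1985) states that $R^k(i,j)\le2\exp(-m^2/2k)$, where $m$ is the graph distance. Except with negligible probability, the Poisson number of steps up to time $t$ is at most $C(t/r^2+\log^2r)$. If $d(x_i,x_j)>\Lambda$, then $m\ge\Lambda/2r$, and the bound is $2e^{-c\log^2r}$. ∎

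### *3.3 Local changes*

> **Lemma 2.** *Suppose two regular weaves agree except for circles centred in $B(y,r)$. Let $|w|\le1$ on their union. At a common vertex $i$ whose centre is a distance $d$ from $y$,*
> $$S_tw(i)-S'_tw(i)\prec r^3\lambda^{-1}(r+d)^{-2}.$$
> *The difference is negligible if $d>C\Lambda$.*

*Proof.* Put $w_s=S_sw$. By Lemma 1, its oscillation on $B(y,5r)$ is $\prec r/\lambda_s$. By (I), $\partial_sw_s\prec\lambda_s^{-2}$.

Transfer $w_s$ to the second weave by giving each new vertex the value at one fixed common vertex in $B(y,3r)$. Call the result $w_s'$. The source $\phi_s=(\partial_s+\mathcal L')w_s'$ is supported in $B(y,3r)$, and
$$\phi_s\prec r^{-1}\lambda_s^{-1},\qquad\sum_j\phi_s(j)=\partial_s\Big(\sum w_s'-\sum w_s\Big)\prec\lambda_s^{-2}.$$
Put $\tau=t-s$. Subtracting from $K'_\tau(i,\cdot)$ its value at one vertex of this ball, we find
$$\sum_jK'_\tau(i,j)\phi_s(j)\prec r^3\big(\lambda_\tau^{-4}\lambda_s^{-1}+\lambda_\tau^{-3}\lambda_s^{-2}\big).$$
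This sum is negligible unless $r+d\le C\Lambda_\tau$.

Now apply Duhamel's formula. The initial discrepancy and the range $s\le t/2$ contribute $O_\prec(r^3\lambda^{-3})$, and do so only when $d\le C\Lambda$. For $s\ge t/2$ the integrand is $\prec r^3\lambda^{-1}\lambda_\tau^{-4}$. Integrating it over the allowed values of $\tau$ gives the stated bound. ∎

> **Lemma 3.** *Use the flat coupling in a chart centred within $C\Lambda$ of $z$. If $|w|\le1$, then*
> $$\mathbb E^z|S_tw(z)-S^0_tw(z)|\prec\lambda^2.$$

*Proof.* Differentiate $\sum_jK^0_{t-s}(z,j)S_sw(j)$ in $s$, summing over a ball of radius $C'\Lambda$. Boundary terms are negligible, so only edges on which the two graphs disagree contribute. With $\tau=t-s$, each contributes
$$O_\prec\big(r^{-2}(r/\lambda_\tau)^4(r/\lambda_s)\big),$$
and only if it lies within $C\Lambda_\tau$ of $z$. By (3.2), the expected number of such edges is $\prec\lambda^2(\lambda_\tau/r)^3$. The total is therefore $\prec\lambda^2\int_0^t\lambda_{t-s}^{-1}\lambda_s^{-1}ds\prec\lambda^2$. ∎

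Since $S_t1=1$ and the kernel is localized, both lemmas hold for a general bounded $w$ with an extra factor $\operatorname{osc}w$. This denotes the oscillation within distance $C\Lambda$ of the point of evaluation. For smooth $u$, $\operatorname{osc}u\prec\lambda$.

Define the averaged operator
$$M_tw(z)=\mathbb E^zS_tw(z).$$
Partition $\Sigma$ into regions of diameter at most $r$ and volume of order $r^3$. Their configurations and the plane of the root are independent. The squares of the bounds in Lemma 2 sum to $O(r^2/\lambda^2)$. Resampling the plane of the root also costs $O_\prec(r/\lambda)$, by comparison with a nearby common vertex. Thus (C) gives
$$S_tw(z)-M_tw(z)\prec(r/\lambda)\operatorname{osc}w.\tag{3.6}$$
By (3.1), this holds simultaneously at all vertices of an unrooted weave. By Lemma 2, it then holds at all vertices of a rooted one.

## 4. Emergence of the continuum

The aim of the next two subsections is the following statement. Here $\nabla^2$ is the Laplacian of $h$.

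> **Proposition.** *There is a number $\kappa=r^{o(1)}$, depending only on $r$, with $\kappa T\to0$, such that $H_t=e^{\kappa t\nabla^2}$ satisfies*
> $$\max_i|S_tu(i)-H_tu(x_i)|\prec r,\tag{4.1}$$
> $$\langle v,S_tu\rangle-\int v\,H_tu\,dV\prec r^{3/2}.\tag{4.2}$$

It is essential that $\kappa$ is the same for every geometry.

### *4.1 The pointwise estimate*

By (3.1), $\int vM_tu\,dV=\mathbb E\langle v,S_tu\rangle$. So $M_t$ is a symmetric Markov operator, and it contracts both $L^1$ and $L^\infty$. Its failure to be a semigroup is a covariance:
$$\int v\,(M_{s+t}-M_sM_t)u\,dV=\int\operatorname{Cov}^z\big(S_sv(z),S_tu(z)\big)\,dV(z).\tag{4.3}$$

*The flat torus.* Here $M_t^0$ is convolution with a localized measure that has the symmetries of the cube. On polynomials $q$ of degree at most two in a chart, therefore,
$$M_t^0q=q+\tau_t\nabla^2q,\qquad0\le\tau_t\le\Lambda_t^2.$$
In (4.3), take a fixed bump function $v$, and let $u=|y|^2$ near its support. By (3.6),
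$$\tau_{s+t}-\tau_s-\tau_t\prec r^2.$$

Provisionally set $\kappa=\tau_T/T$, so that $\kappa\prec1$ and $\kappa T\to0$. Up to $O_\prec(r^2)$, the function $g(t)=\tau_t-\kappa t$ satisfies $2g(t)=g(2t)$ for $t\le T/2$, and $g(t)=-g(T-t)$ for $t\geq T/2$. Taking suprema gives
$$\tau_t-\kappa t\prec r^2.\tag{4.4}$$

*One doubling of time.* Return to $\Sigma$, and put $C_t=M_{2t}-M_t^2$ for $r^2\le t\le T/2$. If $|v|\le1$ is supported in $B(x,\lambda)$, I claim that
$$\int v\,C_tu\,dV=(\tau_{2t}-2\tau_t)\int v\,\nabla^2u\,dV+O_\prec(r\lambda^5).\tag{4.5}$$

Only a volume $O_\prec(\lambda^3)$ contributes to the right side of (4.3). There, $S_tv$ and $S_tu$ fluctuate by $O_\prec(r/\lambda)$ and $O_\prec(r)$. By Lemma 3, their mean distances from their flat versions are $O_\prec(\lambda^2)$ and $O_\prec(\lambda^3)$. Passing to the flat weave therefore changes the covariance by $O_\prec(r\lambda^2)$.

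On the flat side, replace $u$ by its quadratic Taylor polynomial at $x$. By (3.6), this changes the covariance by $O_\prec(r^2\lambda)$. On that polynomial, $C_t^0$ acts as $(\tau_{2t}-2\tau_t)\nabla^2$. Its flat Laplacian differs from $\nabla^2u$ by $O(\lambda)$ on the support of $v$. This proves (4.5).

*Iteration.* Let $-\nabla^2u=\mu u$. All constants below depend polynomially on $\mu$. Put
$$\beta_t=e^{-\mu\tau_t},\qquad e_t=M_tu-\beta_tu.$$
Lemma 3 and Taylor's formula give $\|e_t\|_\infty\prec\lambda^3$. Furthermore,
$$e_{2t}=(M_t+\beta_t)e_t+\varepsilon_t,\qquad\varepsilon_t=C_tu+(\beta_t^2-\beta_{2t})u.\tag{4.6}$$
Since $\beta_t^2-\beta_{2t}=\mu(\tau_{2t}-2\tau_t)+O_\prec(r^2t)$, the leading terms in $\varepsilon_t$ cancel. By (4.5), the average of $|\varepsilon_t|$ over any ball of radius $\lambda$ is $\prec rt$.

Iterate (4.6), starting from a time in $[r^2,2r^2)$, where $e\prec r^3$. Each step at most doubles the $L^1$ norm over a ball, provided the ball is enlarged by $\Lambda_s$. These enlargements sum to $O(\Lambda_t)$, and there are $O(|\log r|)$ steps. Hence
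$$\int_{B(x,R)}|e_t|\,dV\prec r\lambda^2R^3\qquad(\lambda\le R\le1).\tag{4.7}$$

Lemma 1 and (4.7) now give
$$|M_te_t(z)|\prec(r/\lambda)^3|e_t(z)|+\lambda^{-3}\int_{B(z,\Lambda)}|e_t|\,dV\prec r.$$
Also $C_tu(z)=\mathbb E^zS_t(S_tu-M_tu)(z)\prec r$, by (3.6). So (4.6) yields $\|e_{2t}\|_\infty\le\|e_t\|_\infty+O_\prec(r)$, and thus $\|e_t\|_\infty\prec r$. Together with (4.7), this gives $\|e_t\|_{L^2}\prec r\lambda$.

Use (4.4) and (3.6), and expand a general smooth $u$ in eigenfunctions. We obtain (4.1), for rooted and unrooted weaves, together with
$$\|M_tu-H_tu\|_{L^2}\prec r\lambda.\tag{4.8}$$

To bound $\kappa$ from below, apply (4.1) on the torus to $u=\cos(2\pi ky^1)$, with $k=\lceil r^{-\gamma}\rceil$ and $\gamma$ small. By Lemma 1, $S_Tu$ has Lipschitz constant $\prec1$ above the scale $r$. This forces $e^{-4\pi^2k^2\kappa T}\le1/2$. As $\gamma$ is arbitrary, $\kappa=r^{o(1)}$.

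### *4.2 The averaged estimate*

The gain from $r$ to $r^{3/2}$ comes from an identity that is quadratic in the residual, of the kind used by Kipnis and Varadhan (1986). Define
$$\varrho_u=\mathcal Lu+\kappa\nabla^2u,\qquad Y_t(u)=S_t\varrho_u=-\partial_tS_tu+\kappa S_t\nabla^2u.$$
The last expression vanishes if $S_t$ is replaced by $H_t$. So (4.1), (4.8) and (I) give
$$\max_i|Y_t(i)|\prec r/\lambda^2,\qquad\|z\mapsto\mathbb E^zY_t(z)\|_{L^2}\prec r/\lambda.\tag{4.9}$$
For $t\le r^2$, apply (I) instead to $S_tu-u\prec r$ and $M_tu-u\prec r^2$.

*Fluctuations of $Y_t$.* Resample a region at distance $d$. By Lemma 2 and (I), $Y_t$ changes by $O_\prec(r^3\lambda^{-2}(r+d)^{-2})$. This can be improved by writing
$$Y_t-Y_t'=(S_{t/2}-S'_{t/2})Y_{t/2}+S'_{t/2}(Y_{t/2}-Y'_{t/2}),$$
where $Y_{t/2}$ is extended by $Y'_{t/2}$ on the new vertices.

Lemma 2 and (4.9) bound the first term by $r^4\lambda^{-3}(r+d)^{-2}$. Averaging the preliminary bound against the kernel bounds the second by $r^3\lambda^{-4}$. Both are negligible for $d>C\Lambda$. The plane of the root contributes $O_\prec(r^2\lambda^{-3})$, by comparison with a nearby vertex as before. Rule (C) now gives
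$$Y_t(z)-\mathbb E^zY_t(z)\prec\zeta:=r^{3/2}\lambda^{-5/2}.\tag{4.10}$$

*Covariances of $Y_t$.* Use the chart at $z$. Transplant $u$ and $v$ to the torus with a fixed cutoff, and define $Y^0$ using the flat Laplacian. Lemma 3 and (I) give $\mathbb E^z|Y_t-Y_t^0|\prec\lambda$. Since (4.10) holds in both geometries, passing to the torus changes $\operatorname{Cov}^z(Y_t(v),Y_t(u))$ by $O_\prec(\zeta\lambda)$.

On the torus, split $u-u(z)$ into its linear part, its quadratic part and a remainder, and do the same for $v$. The corresponding parts of $Y^0_t$ fluctuate by
$$O_\prec(\zeta),\qquad O_\prec(r/\lambda),\qquad O_\prec(r).$$
The first bound is (4.10), and the other two follow from (3.6) and (I).

Inversion about $z$ kills the linear–quadratic covariances. By cubic symmetry, the linear–linear covariance is a multiple of $h^{ab}\partial_av\,\partial_bu$ at $z$. The other terms are $\prec\zeta r+r^2/\lambda^2$.

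Put $\mathcal D(v,u)=\int h^{ab}\partial_av\,\partial_bu\,dV$. Apply (3.1) to $\langle Y_{t/2}(v),Y_{t/2}(u)\rangle$, and bound the product of the means by (4.9). The result is
$$\mathbb E\langle\varrho_v,S_t\varrho_u\rangle=b_t\,\mathcal D(v,u)+O_\prec\big((r/\lambda)^{3/2}\big),\qquad b_t\prec r^3\lambda^{-5}.\tag{4.11}$$
The number $b_t$ is a variance on the flat torus, so it does not depend on $h$.

Similarly, for a number $\kappa_0$ independent of $h$,
$$\mathbb E\langle v,\varrho_u\rangle=(\kappa_0-\kappa)\mathcal D(v,u)+O_\prec(r^2).\tag{4.12}$$
To see this, apply (3.1) to $\mathcal E(v,u)$, and then (3.2) with $\rho\asymp r$. In the Taylor expansion of $(v_j-v_z)(u_j-u_z)$, the cubic terms cancel by inversion.

*Conclusion.* Applying Duhamel's formula twice gives
$$\langle v,S_tu\rangle=\langle v,H_tu\rangle-\int_0^t\langle H_{t-s}v,\varrho_{H_su}\rangle\,ds+\iint_{\substack{s,s'\ge0\\ s+s'\le t}}\langle\varrho_{H_{s'}v},S_{t-s-s'}\varrho_{H_su}\rangle\,ds\,ds'.$$
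Insert (4.11) and (4.12), and note that
$$\int_0^T(r/\lambda_s)^{3/2}ds\prec r^{3/2},\qquad\int_0^Ts\,b_s\,ds\prec r^2.$$
With $\vartheta=\kappa_0-\kappa-\int_0^Tb_s\,ds$, we obtain
$$\mathbb E\langle v,S_tu\rangle=\int vH_tu\,dV-\vartheta t\,\mathcal D(v,H_tu)+O_\prec(r^{3/2}).$$

Compare this with (4.8) on the torus, at $t=T$ and with $u=v=\cos2\pi y^1$. The comparison shows that $\vartheta\prec r$. Replacing $\kappa$ by $\kappa+\vartheta$ therefore absorbs the $\vartheta$ term up to $O_\prec(r^2)$, and it preserves (4.1).

Finally, Lemma 2 shows that resampling one region changes $\langle v,S_tu\rangle$ by $O_\prec(r^3)$. There are $O(r^{-3})$ regions, so (C) gives (4.2). This proves the Proposition. ∎

### *4.3 From the graph to the metric*

We can now define $\mathcal T_h$. It consists of the regular weaves for which (4.1) and (4.2) hold, with a loss $r^{-\delta(r)}$, for all eigenfunctions with $\mu\le1/r$ and all times in a grid of spacing $r^{10}$. If $\delta(r)\to0$ slowly enough, its complement has negligible probability.

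For $\mu>1/r$ the estimates are trivial after increasing $p$. By eigenfunction expansion and continuity in $t$, they therefore hold on $\mathcal T_h$ for all $u$, $v$ and $t$ at once.

Suppose Theorem 1 fails along a sequence $r\to0$. The rest of the argument is deterministic, and $X\prec Y$ now means $|X|\le r^{-o(1)}Y$. Call a sequence of functions or maps *tame* if each of its $C^k$ norms is $\prec1$. Call a vector $e$ *null* if
$$\|e\|_\infty\prec r,\qquad\langle v,e\rangle\prec r^{3/2}\quad\text{for every tame }v.$$
By the Proposition, $S_tu-H_tu$ is null whenever $u$ is tame.

*Step 1: if $\|w\|_\infty\le1$, then $S_Tw$ is a tame function plus a null vector.* Fix $\gamma>0$, and put $J=\lceil2/\gamma\rceil$ and $s=T/(J+1)$. By Lemma 1, $S_sw$ has Lipschitz constant $\prec1$ above the scale $r$. Smoothing at scale $r^\gamma$ gives
$$S_sw=u_1+w_1,\qquad\|u_1\|_{C^p}\le Cr^{-p\gamma},\qquad\|u_1\|_\infty\le1,\qquad\|w_1\|_\infty\prec r^\gamma.$$
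Repeat this with $w_1$, and continue. After $J$ steps,
$$S_Tw=\sum_{j=1}^JS_{T-js}u_j+O_\prec(r^2).$$
The function $\sum_jH_{T-js}u_j$ is tame, because $\kappa(T-js)\ge\kappa s=r^{o(1)}$. Its difference from $S_Tw$ satisfies the two null bounds with a loss $r^{-p\gamma}$. Let $\gamma\to0$ slowly along the sequence.

*Step 2: the diffeomorphism.* Identify the two linking graphs. They then have the same $S_t$ and the same inner product. Functions on $\Sigma$ are evaluated at $x_i$, and functions on $\Sigma'$ at $x_i'$.

Fix an embedding $\Phi$ of $\Sigma'$ in a Euclidean space. Since $\kappa T\to0$, the map $\Psi=H_T'\Phi$ converges smoothly to $\Phi$. It is thus an embedding with a tubular neighbourhood of fixed size; let $\pi$ be the projection onto its image.

Apply the Proposition on $\Sigma'$, and Step 1 on $\Sigma$, to the same vector $S_T\Phi$. We obtain a tame map $\tilde\Psi$ on $\Sigma$ with
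$$\Psi(x_i')=\tilde\Psi(x_i)+e_i,\tag{4.13}$$
where $e$ is the sum of a vector null for $\Delta$ and a vector null for $\Delta'$.

The centres are $r$-dense, so $f=\Psi^{-1}\circ\pi\circ\tilde\Psi$ is defined everywhere. It is tame, and
$$d_{h'}(f(x_i),x_i')\prec r.\tag{4.14}$$
Exchanging the two manifolds gives a tame map $f'$ in the other direction. Both compositions are within $O_\prec(r)$ of the identity. By interpolation they are $C^1$-close to it, so $f$ is a diffeomorphism with tame inverse.

*Step 3: the two heat flows agree.* Let $u'$ be tame on $\Sigma'$, and put $u=u'\circ f$. By (4.14), $u'(x_i')-u(x_i)\prec r$. The two notions of null vector therefore coincide, and $e$ is null.

Expand $u'\circ\Psi^{-1}\circ\pi$ to first order in (4.13). This shows that $u'-u$ is a sum of tame multiples of the components of $e$, plus $O_\prec(r^2)$. Hence $u'-u$ is null. For a second such pair $v',v$,
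$$\langle v',S_tu'\rangle-\langle v,S_tu\rangle=\langle v'-v,S_tu\rangle+\langle S_tv,u'-u\rangle+\langle v'-v,S_t(u'-u)\rangle.$$
The first two terms are $\prec r^{3/2}$, by (4.1) and the definition of a null vector. The third is $\prec r^2$. By (4.2), uniformly for $t\le T$,
$$\int_\Sigma vH_tu\,dV_h-\int_{\Sigma'}v'H_t'u'\,dV_{h'}\prec r^{3/2}.\tag{4.15}$$

*Step 4: the metrics agree.* Put $g=f^*h'$, and define
$$\nu=1-\frac{dV_g}{dV_h},\qquad Q^{ab}=h^{ab}-g^{ab}\frac{dV_g}{dV_h}.$$
Both are tame. Evaluate (4.15) at $t=0$. Also differentiate it there using (I), and divide by $\kappa$. For tame $u,v$ we get
$$\int\nu\,uv\,dV_h\prec r^{3/2},\qquad\int Q(du,dv)\,dV_h\prec r^{3/2}.$$
The identity
$$2w\,Q(du,dv)=Q(du,d(wv))+Q(dv,d(wu))-Q(d(uv),dw)$$
extends the second bound to $\int w\,Q(du,dv)\,dV_h$ for tame $w$.

Now suppose that $\phi$ is tame and $\int\phi w\,dV_h\prec r^{3/2}$ for all tame $w$. I claim that $\|\phi\|_{C^k}\prec r^{3/2}$ for every $k$. We may pass to a subsequence on which $\|\phi\|_\infty\ge r^2$, since otherwise interpolation already gives the claim. Interpolation then shows that $w=\phi/\|\phi\|_\infty$ is tame. It follows that $\int w^2dV_h\ge r^{o(1)}$, so testing against $w$ gives $\|\phi\|_\infty\prec r^{3/2}$. Tameness of $w$ gives the same bound for all derivatives.

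Apply this to $\nu$, and to $Q(du,dv)$ with $u,v$ running over the components of a fixed embedding of $\Sigma$. We obtain $\|g-h\|_{C^k}\prec r^{3/2}$. Since $r=\ell^{1-o(1)}$, this and (4.14) contradict the assumed failure. Theorem 1 is proved. ∎

## 5. The limit of resolution

When a torus is stretched, circles that nearly touch may pass through one another. We prevent this by moving such pairs rigidly together, and we estimate the change of measure. Configuration-dependent deformations of this kind were used for hard discs by Richthammer (2007).

Condition on the number $m$ of circles, which has the same law on both tori. It suffices to vary one side $b$ at a time, with all sides in $[1/2,2]$. Write the corresponding coordinates of the centres as $by_i$, with $y_i\in\mathbb R/\mathbb Z$. Fix the other coordinates and the planes.

The projections of two circles along the chosen direction are almost surely distinct ellipses, so they meet in at most four points. Circles $i$ and $j$ therefore intersect only on the *walls*
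$$y_i-y_j\in Z_{ij}/b,$$
where $Z_{ij}\subset[-2r,2r]$ has at most four elements and is independent of $b$. Differences $y_i-y_j$ are always represented near zero.

Let $F(y,b)$ be the indicator of any set of knot classes. It is locally constant away from the walls, which move with velocity $-(y_i-y_j)/b$. For any Lipschitz vector field $V$, the divergence theorem gives, for almost every $b$,
$$\Big|\frac d{db}\int F\,dy\Big|\le\int|\operatorname{div}V|\,dy+\sum_{\rm walls}\int\Big|V_i-V_j+\frac{y_i-y_j}b\Big|\prod_{k\ne i}dy_k.\tag{5.1}$$

Put $\epsilon=r^{10}$, and define
$$\gamma_{ij}=\min\{1,\operatorname{dist}(y_i-y_j,Z_{ij}/b)/r\},\qquad q_{ij}=\frac{1-\gamma_{ij}}{\gamma_{ij}+\epsilon},$$
$$Q_i=1+\sum_{j\ne i}q_{ij},\qquad V_i=-\frac1{2bQ_i}\sum_{j\ne i}q_{ij}(y_i-y_j).$$
If $q_{ij}>0$, then $|y_i-y_j|\le5r$.

From now on, expectations include the variables that were held fixed. Given circle $i$, the $q_{ik}$ are independent, and
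$$\mathbb P(q_{ik}>0)\le Cr^3,\qquad\mathbb E\,q_{ik}\le Cr^3|\log r|.\tag{5.2}$$
Write $\bar D=1+mr^3$.

On a wall of the pair $ij$ we have $q_{ij}=1/\epsilon$, so
$$|V_i+(y_i-y_j)/2b|\le Cr\epsilon(Q_i-q_{ij}),$$
and likewise for $j$. The expected sum over walls in (5.1) is thus at most $Cm^2r\epsilon\bar D|\log r|$.

For $k\ne i$, use $|\partial_kq_{ik}|\le(1+q_{ik})^2/r$. Differentiating $V_i$ gives
$$|\partial_kV_i|\le C\,1_{\{q_{ik}>0\}}\Big(1+\frac{(1+q_{ik})^2(Q_i-q_{ik})}{Q_i^2}\Big).$$
The fraction is at most $\min\{1+q_{ik},\,Q_i-q_{ik}\}$. Consequently
$$(\partial_kV_i)^2\le C\,1_{\{q_{ik}>0\}}(1+q_{ik})(Q_i-q_{ik}).$$
Translation invariance gives $\partial_iV_i=-\sum_{k\ne i}\partial_kV_i$. By Cauchy–Schwarz, independence and (5.2),
$$\mathbb E\sum_k(\partial_kV_i)^2\le C\bar D^3\log^2r.$$

On a torus, Parseval's identity implies $\int(\operatorname{div}V)^2\le\int\sum_{i,k}(\partial_kV_i)^2$. The expected first term in (5.1) is therefore at most $C\sqrt m\,\bar D^{3/2}|\log r|$.

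Now average over $m$, using $n\le\ell^{-3}$ and $nr^3\le\log^2(1/\ell)$. The wall term is $o(1)$. The probability of any set of knot classes thus changes at a rate of at most $C\ell^{-3/2}\log^4(1/\ell)$. Integrating over the two changes of side proves Theorem 2. ∎

## 6. Outlook

The geometry of a weave survives the diffeomorphism constraint. Pairwise linking already determines it to the best exponent that the full knot class allows. Three questions are not settled here.

1) *Circles of exactly Planck size.* Theorem 2 covers the basic weave with $r=\sqrt{\pi/2}\,\ell$, but Theorem 1 does not. At bounded $r/\ell$, a positive fraction of the circles is unlinked. One would need to prove percolation of the linking graph, and then Lemma 1 on its giant component.

2) *Explicit operators.* The assignment $K\mapsto\hat h(K)$ is defined by a choice, and I have given no efficient algorithm for it. The proof suggests building one from the operator $S_t$.

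3) *Dynamics.* Only the 3-geometry has been recovered. The extrinsic curvature should be carried by superpositions of knot classes, and the Hamiltonian constraint has not been used. Whether Theorem 1 has an analogue for the full initial data remains open.
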